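\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vi}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive bound states for critical Schr\"odinger-Poisson systems:
a short proof by halving the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} --
We give a short proof of the existence and multiplicity theorems of Cerami and Molle for the system
\[
-\Delta u+V(x)u+K(x)\phi u=u^5,\qquad -\Delta\phi=K(x)u^2\qquad\mbox{in }\R^3,
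\]
under slightly weaker assumptions. We normalize functions so that the three coordinate planes and the unit sphere each halve the measure $u^6dx$. This normalization gives compactness by a single cut-off estimate, and it also provides the map needed in the topological argument. No global compactness theorem is used.\par}

\section{Introduction}

The subject of this paper is the existence of positive solutions of
\[
\left\{\begin{array}{l}
-\Delta u+V(x)u+K(x)\phi(x)u=u^5\\[1mm]
-\Delta\phi=K(x)u^2\qquad x\in\R^3 .
\end{array}\right.\tag{$SP$}
\]
Systems of this kind describe standing waves interacting with their own electrostatic field \cite{BF}. The exponent $5$ is critical for the Sobolev embedding, so compactness can be lost through dilations as well as translations. We assume
\[
\left\{\begin{array}{l}
V=V_\infty+W,\ \mbox{ where }V_\infty\ge0\mbox{ is a constant},\\[1mm]
0\le W\in L^{3/2}(\R^3),\qquad 0\le K\in L^2(\R^3),\\[1mm]
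W\not\equiv0\ \mbox{ or }\ K\not\equiv0 .
\end{array}\right.\tag{$H$}
\]
With these signs the infimum of the energy on the Nehari manifold is not attained, and solutions have to be sought at higher levels.

For $K\equiv0$, $V_\infty=0$ and small $W$, such a solution was found by Benci and Cerami \cite{BC}. Cerami and Molle \cite{CM} treated the system, and found a further solution when $V_\infty$ is positive and small. Their scheme was later carried over to Choquard equations \cite{AFM} and, with a more convenient barycenter, to the $p$-Laplacian \cite{MM}. All these proofs have two main components. One is a global compactness theorem in the manner of Struwe \cite{St}, which decomposes Palais-Smale sequences into bubbles. The other is an asymptotic study of a barycenter and of a concentration rate. Our purpose is to prove the theorems of \cite{CM} without either.

Let $S$ be the best Sobolev constant and put
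\[
\theta=\frac{|W|_{L^{3/2}}}{S}+\frac{|K|_{L^2}^2}{S^{3/2}} .
\]
A \emph{positive solution} is a weak solution $(u,\phi)$ in $\cD^{1,2}(\R^3)\times\cD^{1,2}(\R^3)$ with $u>0$ a.e., and with $u\in H^1(\R^3)$ if $V_\infty>0$.

\begin{teo}\label{T1}
Assume $(H)$, $V_\infty=0$ and
\begin{equation}\label{small}
(1+\theta)^3<2 .
\end{equation}
Then $(SP)$ has a positive solution.
\end{teo}

\begin{teo}\label{T2}
Given $W$ and $K$ as in $(H)$, there is $\bar V>0$ such that, for every $V_\infty\in(0,\bar V)$, problem $(SP)$ has a positive solution, and has at least two if \eqref{small} holds.
\end{teo}

These statements contain Theorems 1.1 and 1.2 of \cite{CM}. There the left side of \eqref{small} carries the extra factor $1+\frac3{4S}|W|_{L^{3/2}}$, and it is also assumed that $K\not\equiv0$ and that $W$ and $K$ tend to $0$ at infinity.

The proof rests on one observation. Call $u$ \emph{balanced} if each of the eight open sets
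\begin{equation}\label{eight}
\{|x|<1\},\quad\{|x|>1\},\quad\{x_i<0\},\quad\{x_i>0\}\qquad(i=1,2,3)
\end{equation}
carries half of the mass $\int u^6$. Any function can be balanced by a translation and a dilation. If the total mass is below $2S^{3/2}$, each of these sets carries less than the mass $S^{3/2}$ of a bubble, so no bubble can form in it. Since the sets cover $\R^3$, and one of them is a neighbourhood of infinity, compactness follows in one step. Moreover, the four differences of mass define a map into $\R^4$ which replaces the barycenter and the concentration rate. On bubbles we only need the signs of its components, and these are given by symmetry.

The topological scheme is not new. The four-parameter family of bubbles comes from \cite{BC}, and the second level, obtained from the boundary of that family and a half-line, comes from \cite{CM}. Fixing the scale by prescribing a fraction of the mass, and absorbing the critical term where the mass is small, go back to Lions \cite{Li} and Struwe \cite{St}. Our balancing is an elementary relative of the centre of mass condition of Hersch \cite{He} and Aubin \cite{Au2}. Halving hyperplanes were used by Lopes \cite{Lo} to prove symmetry of minimizers, and testing with a truncation of $u_n-u$ is familiar from \cite{BM}. What we add is the use of the sets \eqref{eight} for both compactness and topology. Apart from textbook material, we quote only the classical facts listed in Proposition \ref{classical}.

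Section 2 sets up the variational problem and settles compactness. Section 3 contains the energy estimates, and Section 4 the proofs of the two theorems.

\section{Variational framework, Compactness study}

We use the following notation.

{\small
\begin{itemize}
\item $\lambda=V_\infty$, $u^\pm=\max\{\pm u,0\}$, and $|\cdot|_q$ is the norm of $L^q=L^q(\R^3)$. Integrals are over $\R^3$.
\item $\cD=\cD^{1,2}(\R^3)$ has the scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and the norm $\|\cdot\|$. Thus $S|u|_6^2\le\|u\|^2$. We put $m=\frac13S^{3/2}$.
\item $H=\cD$ if $\lambda=0$ and $H=H^1(\R^3)$ if $\lambda>0$, with $\|u\|_\lambda^2=\|u\|^2+\lambda|u|_2^2$. Terms with a factor $\lambda$ are omitted when $\lambda=0$.
\item For $p=(s,y)\in\R\times\R^3=\R^4$ we set $T_pu(x)=e^{-s/2}u\big(e^{-s}(x-y)\big)$.
\end{itemize}
}

Recall that a bounded sequence in $\cD$ has a subsequence converging weakly, in $L^2_\loc$ and a.e. Also, a bounded sequence in $L^q$, $1<q<\infty$, which tends to $0$ a.e.\ tends to $0$ weakly.

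The maps $T_p$ are isometries of $\cD$ and of $L^6$, and $|T_pu|_2=e^s|u|_2$. In each of these spaces $T_pu$ depends continuously on $p$. For $u\in\cD$,
\begin{equation}\label{escape}
T_pu\rightharpoonup0\ \mbox{ in }\cD\qquad\mbox{as }|p|\to\infty .
\end{equation}
Indeed, by density we may take $u\in C_0^\infty$. Then $T_pu\to0$ in $L^2$ if $s\to-\infty$ and uniformly if $s\to+\infty$, while its support leaves every compact set if $s$ is bounded and $|y|\to\infty$.

\begin{prop}[Classical facts]\label{classical}
Let $U(x)=3^{1/4}(1+|x|^2)^{-1/2}$.
\begin{itemize}
\item[a)] $\|U\|^2=|U|_6^6=S^{3/2}$.
\item[b)] Let $0\le v\in\cD\setminus\{0\}$ solve $-\Delta v+\kappa v=v^5$ for a constant $\kappa\ge0$, with $v\in L^2$ if $\kappa>0$. Then $\kappa=0$ and $v=T_pU$ for some $p$.
\item[c)] If $u,q\ge0$, $\ u,q,\Delta u\in L^1_\loc(\R^3)$ and $\Delta u\le qu$ a.e., then either $u=0$ a.e.\ or $u>0$ a.e.
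\end{itemize}
\end{prop}

Part a) is due to Aubin and Talenti \cite{Au1,Ta}. In b), $v$ is smooth by \cite{BK}, the Pohozaev identity \cite{BL} gives $\kappa=0$, and the form of $v$ is given by \cite{CGS}. Part c) is Ancona's strong maximum principle, see \cite{BP}.

\medskip

For $u\in L^6$, let $\phi_u=\frac1{4\pi|x|}*(Ku^2)\ge0$ be the solution in $\cD$ of $-\Delta\phi=Ku^2$. The H\"older and Sobolev inequalities give
\begin{equation}\label{N}
N(u):=\int K\phi_uu^2=\|\phi_u\|^2\le S^{-1}|Ku^2|_{6/5}^2\le S^{-1}|K|_2^2\,|u|_6^4 .
\end{equation}
We collect the terms containing $W$ and $K$ in
\[
P(u)=\frac12\int Wu^2+\frac14N(u).
\]
This is a continuous polynomial on $L^6$, with $P'(u)=(W+K\phi_u)u\in L^{6/5}$. By $(H)$ we have $P\ge0$, and $P(u)>0$ if $u>0$ a.e. The energy
\[
I_\lambda(u)=\frac12\|u\|_\lambda^2+P(u)-\frac16|u^+|_6^6
\]
is of class $C^2$ on $H$, and $I_\lambda$ and $I'_\lambda$ are Lipschitz on bounded sets. If $u\ge0$ is a nonzero critical point, then $(u,\phi_u)$ is a positive solution of $(SP)$, by Proposition \ref{classical}~c) with $q=V+K\phi_u$.

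\begin{lemma}\label{Lweak}
If $u_n\rightharpoonup0$ in $\cD$, then $P'(u_n)\to0$ in $L^{6/5}$ and $P(u_n)\to0$.
\end{lemma}

\begin{proof}
Arguing along subsequences, we may assume $u_n\to0$ a.e. Then $|u_n|^{6/5}\rightharpoonup0$ in $L^5$ and $|u_n|^{12/5}\rightharpoonup0$ in $L^{5/2}$. Since $W^{6/5}\in L^{5/4}$ and $K^{6/5}\in L^{5/3}$, both $Wu_n$ and $Ku_n^2$ tend to $0$ in $L^{6/5}$. By \eqref{N}, $\phi_{u_n}\to0$ in $L^6$, so $K\phi_{u_n}u_n\to0$ in $L^{6/5}$ too. Finally, $0\le P(u_n)\le P'(u_n)[u_n]\to0$.
\end{proof}

Define a continuous map $F=(F_0,F_1,F_2,F_3):L^6\to\R^4$ by
\[
F_0(u)=\int\sgn(|x|-1)\,(u^+)^6,\qquad F_i(u)=\int\sgn(x_i)\,(u^+)^6\quad(i=1,2,3).
\]
A function $u\ge0$ is balanced exactly when $F(u)=0$. Every nonzero $u\ge0$ in $L^6$ can be written as $u=T_{(s,y)}v$ with $v$ balanced. To see this, use the intermediate value theorem to choose first $y_i$ so that the plane $x_i=y_i$ halves $u^6dx$, and then $s$ so that the sphere $|x-y|=e^s$ halves it.

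We say that a bounded sequence $(v_n)$ of nonnegative functions in $\cD$ is an \emph{approximate subsolution} if
\begin{equation}\label{sub}
\langle v_n,\vi_n\rangle\le\int v_n^5\vi_n+o(1)\quad
\mbox{whenever $(\vi_n)$ is bounded in $\cD$ and }0\le\vi_n\le v_n .
\end{equation}
This property passes to subsequences, and is preserved if each $v_n$ is replaced by $T_{p_n}^{-1}v_n$, for arbitrary $p_n$. The next lemma is the key to the paper.

\begin{lemma}\label{Lkey}
Let $(v_n)$ be an approximate subsolution consisting of balanced functions, with $\limsup|v_n|_6^6<2S^{3/2}$. Then a subsequence converges weakly in $\cD$ and strongly in $L^6$.
\end{lemma}

\begin{proof}
We may assume $v_n\to v\ge0$ weakly in $\cD$, in $L^2_\loc$ and a.e. Since $(v_n-v)^-\le v$, dominated convergence gives $(v_n-v)^-\to0$ in $L^6$. It remains to treat $w_n=(v_n-v)^+$, which is bounded in $\cD$ and tends to $0$ in $L^2_\loc$ and a.e.

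Let $\chi:\R^3\to[0,1]$ be a smooth function which vanishes outside one of the sets \eqref{eight} and has compactly supported gradient. Put $\vi_n=\chi^2w_n$. Then $0\le\vi_n\le v_n$, $\vi_n\rightharpoonup0$ in $\cD$, and $v_n^4\vi_n\rightharpoonup0$ in $L^{6/5}$. As $v_n=w_n+v$ on $\{w_n>0\}$, we have
\begin{align*}
\langle v_n,\vi_n\rangle
&=\|\chi w_n\|^2-\int|\nabla\chi|^2w_n^2+\langle v,\vi_n\rangle
\ \ge\ S\,|\chi w_n|_6^2+o(1),\\
\int v_n^5\vi_n
&=\int v_n^4(\chi w_n)^2+\int v_n^4\vi_nv
\ \le\ \Big(\frac12|v_n|_6^6\Big)^{2/3}|\chi w_n|_6^2+o(1).
\end{align*}
The last step is H\"older's inequality on the chosen set, which carries half of the mass. Since $\limsup\big(\frac12|v_n|_6^6\big)^{2/3}<S$, \eqref{sub} forces $|\chi w_n|_6\to0$.

One admissible $\chi$ equals $1$ on $\{|x|\ge2\}$. Every point of the compact ball $\{|x|\le2\}$ lies in one of the open sets \eqref{eight}, so some admissible $\chi$ equals $1$ near it. Hence finitely many sets $\{\chi=1\}$ cover $\R^3$, and $w_n\to0$ in $L^6$.
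\end{proof}

\begin{prop}\label{PPS}
Let $\lambda\ge0$, $I_\lambda(u_n)\to c\in(m,\sqrt2\,m)$ and $I'_\lambda(u_n)\to0$ in $H^*$. Then $(SP)$ has a positive solution with $I_\lambda(u)=c$.
\end{prop}

\begin{proof}
For $u\in H$ we have
\begin{align}
I_\lambda(u)-\tfrac12I'_\lambda(u)[u]&=\tfrac13|u^+|_6^6-\tfrac14N(u),\label{id2}\\
I_\lambda(u)-\tfrac14I'_\lambda(u)[u]&\ge\tfrac14\|u\|_\lambda^2+\tfrac1{12}|u^+|_6^6\ \ge\ \tfrac13S^{3/4}|u^+|_6^3,\label{id4}
\end{align}
where the last step uses Sobolev's inequality and $\frac34X+\frac14Y\ge X^{3/4}Y^{1/4}$. By \eqref{id4}, $(u_n)$ is bounded in $H$. Then $\|u_n^-\|_\lambda^2\le-I'_\lambda(u_n)[u_n^-]\to0$, so we may replace $u_n$ by $u_n^+$ and assume $u_n\ge0$. Now \eqref{id2}, \eqref{id4} and $0<c<\sqrt2\,m$ give
\[
0<\liminf|u_n|_6^6\le\limsup|u_n|_6^6<2S^{3/2}.
\]
If $0\le\vi_n\le u_n$ and $(\vi_n)$ is bounded in $\cD$, then it is bounded in $H$, and
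\[
\langle u_n,\vi_n\rangle-\int u_n^5\vi_n\le I'_\lambda(u_n)[\vi_n]\to0 .
\]
So $(u_n)$ is an approximate subsolution. Write $u_n=T_{p_n}v_n$ with $v_n$ balanced and $p_n=(s_n,y_n)$. By Lemma \ref{Lkey} we may assume $v_n\to v\ne0$ in $L^6$ and weakly in $\cD$. In particular $|u_n-T_{p_n}v|_6\to0$.

Suppose that $|p_n|\to\infty$. Then $u_n\rightharpoonup0$ in $\cD$ by \eqref{escape}, and Lemma \ref{Lweak} applies. Put $\kappa_n=\lambda e^{2s_n}$. If $\lambda>0$, then $\kappa_n|v_n|_2^2=\lambda|u_n|_2^2$ is bounded, while $\liminf|v_n|_2\ge|v|_2>0$. So for any $\lambda\geq0$ we may assume $\kappa_n\to\kappa\in[0,\infty)$, with $v\in L^2$ if $\kappa>0$. For $\vi\in C_0^\infty$ the sequence $T_{p_n}\vi$ is then bounded in $H$, whence
\[
\langle v_n,\vi\rangle+\kappa_n\int v_n\vi-\int v_n^5\vi
=\big(I'_\lambda(u_n)-P'(u_n)\big)[T_{p_n}\vi]\to0 .
\]
Thus $-\Delta v+\kappa v=v^5$, and $|v|_6^6=S^{3/2}$ by Proposition \ref{classical}. As $N(u_n)\to0$, \eqref{id2} gives $c=m$, a contradiction.

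Hence $p_n\to p$ along a subsequence, and $u_n\to u=T_pv$ in $L^6$ and weakly in $H$. It follows that $u\ge0$ is a nonzero critical point of $I_\lambda$, and $I_\lambda(u)=c$ by \eqref{id2}.
\end{proof}

As usual in the Nehari method (see \cite{SW}), we now maximize along rays. On the open cone $\cO=\{u\in H:u^+\ne0\}$ put
\[
J_\lambda(u)=\max_{t>0}I_\lambda(tu)=I_\lambda(t_uu).
\]
Here $t_u^2$ is the unique positive root $\tau$ of $|u^+|_6^6\,\tau^2=N(u)\tau+\|u\|_\lambda^2+\int Wu^2$, so it depends smoothly on the coefficients. Therefore $J_\lambda\in C^2(\cO)$, and
\begin{equation}\label{J}
J'_\lambda(u)=t_uI'_\lambda(t_uu),\qquad J'_\lambda(u)[u]=0,\qquad
J_\lambda(u)\ge\frac13\left(\frac{\|u\|_\lambda}{|u^+|_6}\right)^3\ge m .
\end{equation}
The lower bound is obtained by dropping $P$.

Let $\eta(t,u)$ be the flow of $-\nabla J_\lambda$ in $\cO$. By \eqref{J}, along a trajectory $\|\eta\|_\lambda$ is constant and $|\eta^+|_6$ stays away from $0$. Also, $\int_0^T\|\nabla J_\lambda(\eta)\|_\lambda^2\,dt\le J_\lambda(u)$, so trajectories have finite length in finite time. Hence $\eta$ is defined and continuous on $[0,\infty)\times\cO$.

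\begin{cor}\label{Cdef}
Let $\cA\subset\cO$ be compact, with $d:=\max_\cA J_\lambda<\sqrt2\,m$, and let $a>m$. If $(SP)$ has no positive solution with $a\le I_\lambda(u)\le d$, then $J_\lambda<a$ on $\eta(T,\cA)$ for some $T\ge0$.
\end{cor}

\begin{proof}
Otherwise, for each $n$ some trajectory starting in $\cA$ stays in $\{a\le J_\lambda\le d\}$ up to time $n$. It contains a point $z_n$ with $\|\nabla J_\lambda(z_n)\|_\lambda^2\le d/n$. Put $u_n=t_{z_n}z_n$, so that $a\le I_\lambda(u_n)\le d$. Since $(z_n)$ is bounded and $I_\lambda(0)=0$, the numbers $t_{z_n}$ stay away from $0$. Then $I'_\lambda(u_n)\to0$ by \eqref{J}, and Proposition \ref{PPS}, applied to a subsequence, gives a contradiction.
\end{proof}

\section{Basic estimates}

Let $L$ be the half-line $[0,\infty)\times\{0\}\subset\R\times\R^3$, and set
\begin{align*}
b&=\inf\{J_0(u):\ u\in\cD,\ u^+\ne0,\ F(u)=0\},\\
\mu_\lambda&=\inf\{J_\lambda(u):\ u\in H^1(\R^3),\ u^+\ne0,\ F(u)\in L\}\qquad(\lambda>0).
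\end{align*}

\begin{prop}\label{Pgap}
We have $b>m$, and $\mu_\lambda>m$ for every $\lambda>0$.
\end{prop}

\begin{proof}
We treat both infima together, taking $\lambda=0$ in the case of $b$. If the claim fails, by \eqref{J} there are admissible $u_n$ with $J_\lambda(u_n)\to m$. Passing to $u_n^+$ does not change $F$ or increase $J_\lambda$. After multiplying by positive constants, we may thus assume $u_n\ge0$ and $|u_n|_6^6=S^{3/2}$. Then
\[
J_\lambda(u_n)-m\ \ge\ I_\lambda(u_n)-m=\frac12\big(\|u_n\|^2-S^{3/2}\big)+\frac\lambda2|u_n|_2^2+P(u_n).
\]
The three terms on the right are nonnegative, so each tends to $0$.

Let $(\vi_n)$ be bounded in $\cD$ and let $t>0$. By Sobolev's inequality and the convexity of $|\cdot|_6^2$,
\[
\|u_n-t\vi_n\|^2\ge S|u_n-t\vi_n|_6^2\ge S^{3/2}-2t\int u_n^5\vi_n .
\]
Expanding the left side gives $\langle u_n,\vi_n\rangle-\int u_n^5\vi_n\le\frac t2\|\vi_n\|^2+o(1)$. As $t$ is arbitrary, $(u_n)$ is an approximate subsolution.

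Since $F(u_n)\in L$, the coordinate planes halve $u_n^6dx$ and the unit ball carries at most half of it. So $u_n=T_{(s_n,0)}v_n$ with $v_n$ balanced and $s_n\ge0$. In the case of $b$ we take $s_n=0$. By Lemma \ref{Lkey} we may assume $v_n\to v$ in $L^6$ and weakly in $\cD$, with $v\ge0$ and $|v|_6^6=S^{3/2}$.

If $\lambda>0$, this contradicts $|v_n|_2\le|u_n|_2\to0$. If $\lambda=0$, then $P(v)=\lim P(u_n)=0$. But $\|v\|^2\le S^{3/2}$, so $v$ minimizes the Sobolev quotient and solves $-\Delta v=v^5$. Hence $v>0$ and $P(v)>0$, again a contradiction.
\end{proof}

\begin{lemma}\label{Lbubble}
The functions $T_pU$ have the following properties.
\begin{itemize}
\item[a)] $J_0(T_pU)\to m$ as $|p|\to\infty$.
\item[b)] If $\theta\le1$, then $J_0(T_pU)\le(1+\theta)^{3/2}m$ for all $p$.
\item[c)] For $p\ne0$, the segment from $p$ to $F(T_pU)$ does not contain $0$.
\end{itemize}
\end{lemma}

\begin{proof}
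Put $\alpha=S^{-3/2}\int W(T_pU)^2$ and $\beta=S^{-3/2}N(T_pU)$. By H\"older's inequality and \eqref{N}, $\alpha+\beta\le\theta$. By \eqref{escape} and Lemma \ref{Lweak}, $\alpha+\beta\to0$ as $|p|\to\infty$. The number $t=t_{T_pU}$ satisfies $t^4=1+\alpha+\beta t^2$, so $1\le t^2\le1+\alpha+\beta$. Whenever $\alpha+\beta\le1$ we thus have $t^4\le2t^2$, and
\begin{align*}
J_0(T_pU)&=S^{3/2}\Big(\frac{1+\alpha}2t^2+\frac\beta4t^4-\frac{t^6}6\Big)\\
&\le S^{3/2}\Big(\frac{1+\alpha+\beta}2t^2-\frac{t^6}6\Big)\le(1+\alpha+\beta)^{3/2}m .
\end{align*}
Together with $J_0\ge m$, this proves a) and b).

Let $p=(s,y)\neq0$. The function $T_pU$ is positive and symmetric about the plane $x_i=y_i$, so $F_i(T_pU)$ has the sign of $y_i$ for $i=1,2,3$. This proves c) if $y\ne0$. If $y=0$, the sphere $|x|=e^s$ halves the mass of $T_pU$, because the measure $r^2(1+r^2)^{-3}dr$ is invariant under $r\mapsto1/r$. So $F_0(T_pU)$ has the sign of $s$, and c) holds in this case too.
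\end{proof}

\section{Proof of Theorems}

Let $Q\subset\R^4$ be a closed ball centered at $0$. A continuous map $\partial Q\to\R^4\setminus\{0\}$ is called \emph{essential} if it is not homotopic to a constant in $\R^4\setminus\{0\}$. By Brouwer's theorem, the inclusion is essential.

\begin{lemma}\label{Lg}
There are such a ball $Q$, a continuous map $g:Q\to\{u\in H^1(\R^3):u^+\ne0\}$ and a number $\bar V>0$ such that $F\circ g|_{\partial Q}$ is essential and, for all $\lambda\in[0,\bar V)$,
\begin{align}
\max_{\partial Q}J_\lambda\circ g&<\min\{b,\sqrt2\,m\},\label{bdry}\\
\max_{Q}J_\lambda\circ g&<\sqrt2\,m\qquad\mbox{if \eqref{small} holds}.\label{top}
\end{align}
\end{lemma}

\begin{proof}
Consider first $\lambda=0$ and the map $g(p)=T_pU$, with values in $\cD$. By Proposition \ref{Pgap} and Lemma \ref{Lbubble}, we can fix $Q$ so large that \eqref{bdry} and \eqref{top} hold. Moreover, for $p\in\partial Q$ the segment from $p$ to $F(g(p))$ misses $0$. Since $Q$ is compact, these three properties persist under perturbations of $g$ that are uniformly small in $\cD$. So they hold for $g(p)=T_p\omega$, where $\omega\in C_0^\infty$ and $\|\omega-U\|$ is small. This map is continuous into $H^1(\R^3)$, and the segments give a homotopy from $F\circ g|_{\partial Q}$ to the inclusion. Finally, $J_\lambda(g(p))$ is continuous in $(\lambda,p)\in[0,\infty)\times Q$, so \eqref{bdry} and \eqref{top} persist for small $\lambda$.
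\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Fix $\lambda=V_\infty\in[0,\bar V)$ and put
\[
h_t(p)=F\big(\eta(t,g(p))\big),\qquad t\ge0,\ p\in Q .
\]
Since $J_\lambda\ge J_0$, the map $F$ has no zero in $\{J_\lambda<b\}$. By \eqref{bdry}, $h_t$ never vanishes on $\partial Q$. Hence
\begin{equation}\label{ess}
h_t|_{\partial Q}\ \mbox{ is essential for every }t\ge0 .
\end{equation}

\emph{If \eqref{small} holds, there is a positive solution with $I_\lambda(u)\ge b$.}
Suppose not. By \eqref{top}, Corollary \ref{Cdef} applies with $\cA=g(Q)$ and $a=b$. It gives $T$ such that $h_T$ has no zero in the whole ball $Q$. This contradicts \eqref{ess}.

\smallskip

\emph{If $\lambda>0$, there is a positive solution with $I_\lambda(u)<b$.}
Suppose not. By \eqref{bdry}, Corollary \ref{Cdef} applies with $\cA=g(\partial Q)$ and $a=\mu_\lambda$. It gives $T$ such that $h_T(\partial Q)\subset\R^4\setminus L$. This set is star-shaped about $(-1,0)$ and does not contain $0$, which again contradicts \eqref{ess}.

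\smallskip

The first assertion with $\lambda=0$ is Theorem \ref{T1}. The two assertions with $\lambda\in(0,\bar V)$ give Theorem \ref{T2}, since the two solutions have different energies.
\end{proof}

\begin{rem}
The bound $c<\sqrt2\,m$ was used only to obtain $\limsup|u_n|_6^6<2S^{3/2}$ in Proposition \ref{PPS}. When $K\equiv0$, \eqref{id2} gives this for all $c<2m$. The proof then works with $2m$ in place of $\sqrt2\,m$, and with \eqref{small} replaced by the condition $|W|_{3/2}<(2^{2/3}-1)S$ of \cite{BC}. This covers the corollary for the single equation in \cite[Theorem 1.3]{CM}, where $W\not\equiv0$ must be understood, and where we read the constant $2^4-1$ of the arXiv version as a misprint for $2^{1/4}-1$.
\end{rem}

{\small
\begin{thebibliography}{99}

\bibitem{AFM} C.O. Alves, G.M. Figueiredo, R. Molle, \emph{Multiple positive bound state solutions for a critical Choquard equation}, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:1812.04875.

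\bibitem{Au1} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{Au2} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{BC} V. Benci, G. Cerami, \emph{Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\R^N$}, J. Funct. Anal. 88 (1990), 90--117.

\bibitem{BF} V. Benci, D. Fortunato, \emph{An eigenvalue problem for the Schr\"odinger-Maxwell equations}, Topol. Methods Nonlinear Anal. 11 (1998), 283--293.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BM} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

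\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BP} H. Brezis, A.C. Ponce, \emph{Remarks on the strong maximum principle}, Differential Integral Equations 16 (2003), 1--12.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CM} G. Cerami, R. Molle, \emph{Multiple positive bound states for critical Schr\"odinger-Poisson systems}, ESAIM Control Optim. Calc. Var. 25 (2019), article 73; arXiv:1802.02539.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

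\bibitem{Lo} O. Lopes, \emph{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations 124 (1996), 378--388.

\bibitem{MM} C. Mercuri, R. Molle, \emph{Positive solutions to nonlinear elliptic problems involving Sobolev exponent}, arXiv:2310.10529.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, 2010, 597--632.

\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\end{thebibliography}
}

\end{document}
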